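\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\DeclareMathOperator{\QF}{QF}
\DeclareMathOperator{\inn}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Failure of local monomialization in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we show that local monomialization along a valuation fails over every regular local ring of dimension at least two and positive residue characteristic. We also prove that it holds, whatever the defect, along a class of real valuations in dimension at least three. For threefolds, these results determine exactly which ranks and rational ranks occur in a counterexample.

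\subsection{Local monomialization}

Let $K^*/K$ be a finite separable field extension. Let $A$ and $B$ be local rings with quotient fields $K$ and $K^*$, such that $B$ dominates $A$, and let $\nu^*$ be a valuation of $K^*$ dominating $B$. We use the definitions of Cutkosky \cite{C4}.

\begin{Definition}
An extension $R\to S$ of regular local rings of the same dimension $n$ is {\it monomial} if, for some regular parameters $x_1,\ldots,x_n$ of $R$ and $y_1,\ldots,y_n$ of $S$,
$$
x_i=\delta_i\prod_{j=1}^n y_j^{a_{ij}}\qquad(1\le i\le n),
$$
where the $\delta_i$ are units of $S$, $a_{ij}\in\NN$ and $\det(a_{ij})\ne0$.
\end{Definition}

\begin{Definition}
A {\it weak local monomialization} of $A\to B$ along $\nu^*$ is a monomial extension $R\to S$, where $R$ and $S$ are birational extensions of $A$ and $B$ dominated by $\nu^*$. It is a {\it local monomialization} if $A\to R$ and $B\to S$ are products of monoidal transforms.
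\end{Definition}

In algebraic function fields of characteristic zero, local monomializations exist by Theorem 1.1 \cite{C1}. In positive characteristic, they exist for defectless extensions in dimension two (\cite{CP}, \cite{C5}). A stronger form of monomialization can fail on surfaces when there is defect (Theorem 7.38 \cite{CP}), even in a tower of independent Artin--Schreier extensions \cite{C6}.

The result closest to ours is Theorem 1.4 \cite{C4}. Over a field of characteristic $p>0$ with at least three elements, it gives a counterexample to weak local monomialization in function fields of any transcendence degree $n\ge2$. The local rings in that example have Krull dimension two for all $n$, since the additional variables are placed in the residue field.

Moving such a variable into the maximal ideal destroys the example. Its equations are $u=x^p(1+y)$, $v=y^p+x$. Adjoin a parameter $t$ on both sides, and compose the valuation with the $t$-adic valuation of the residue field. With $y'=y+t$ and $x=x'(y')^{p+1}$, we have
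$$
u=(x')^p(y')^{p(p+1)}(1+y),\qquad v+t^p=(y')^p(1+x'y'),\qquad t=t,
$$
which is monomial. A different construction gives the following theorem.

\begin{Theorem}\label{ThmA}(Counterexamples over every regular local ring)
Let $A$ be a regular local ring of dimension $n\ge2$, with quotient field $K$ and with residue field $k$ of characteristic $p>0$. Then there exist a finite separable extension $K^*/K$, an $n$ dimensional regular local ring $B$ of $K^*$ which dominates $A$ and is essentially of finite type over $A$, and a valuation $\nu^*$ of $K^*$ which dominates $B$ and has residue field $k$, such that $A\to B$ has no weak local monomialization along $\nu^*$.

If $n=2$, the value group of $\nu^*$ is $\ZZ[1/p]$. If $n\ge3$, then $\nu^*$ can be chosen with any prescribed rank $\rho$ and rational rank $r$ satisfying
$$
2\le\rho\le r\le n-1.
$$
\end{Theorem}

Since the residue field of $\nu^*$ is $k$, all birational extensions of $A$ and $B$ along $\nu^*$ have dimension $n$. There is no condition on the size of $k$, and $A$ need not contain a field. The bound $n\ge2$ is necessary, since extensions of discrete valuation rings are monomial. The bound $r\le n-1$ is necessary at closed points of varieties over an algebraically closed field (Lemma \ref{LemAbh}).

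There are also counterexamples of rank one in every dimension, if the valuation is allowed to have a transcendental residue field.

\begin{Theorem}\label{ThmB}(Counterexamples along real valuations)
Let $k$ be a perfect field of characteristic $p>0$ and let $n\ge2$. There exist an extension $A\to B$ of local rings of $k$-rational points of $\mathbb A^n_k$, inducing a finite separable extension of function fields, and a valuation with value group $\ZZ[1/p]$ dominating $B$, along which $A\to B$ has no weak local monomialization.
\end{Theorem}

In the other direction, we prove that the behavior of real valuations of rational rank $n-1$ on surfaces does not persist for $n\ge3$. No assumption is made on the defect or on finite generation of the value group.

\begin{Theorem}\label{ThmC}(Local monomialization in rational rank $n-1$)
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K^*/K$ be a finite separable extension of function fields of dimension $n\ge3$ over $k$. Let $A\to B$ be regular algebraic local rings of $K$ and $K^*$, dominated by a valuation $\nu^*$ of rank one and rational rank $n-1$ with residue field $k$. Suppose that

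$(*)$ after finitely many monoidal transforms along $\nu^*$, each of $A$ and $B$ has a regular system of parameters, $n-1$ of which have rationally independent values.

Then $A\to B$ has a local monomialization along $\nu^*$. Condition $(*)$ always holds if $n=3$.
\end{Theorem}

\begin{Corollary}\label{CorD}
Let $k$ be algebraically closed of characteristic $p>0$, and let $1\le\rho\le r\le3$. Consider extensions $A\to B$ of local rings of closed points of nonsingular threefolds over $k$ which induce finite separable extensions of function fields. Weak local monomialization fails for some such extension, along some valuation of rank $\rho$ and rational rank $r$, if and only if $(\rho,r)$ is $(1,1)$ or $(2,2)$.
\end{Corollary}

We do not decide whether there are counterexamples along real valuations with residue field $k$ and rational rank at most $n-2$. For $n\ge4$ we do not prove $(*)$, which is a weak form of embedded local uniformization.

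\subsection{Methods}

Theorems \ref{ThmA} and \ref{ThmB} are proven in Section \ref{SecCE}. From \cite{C4} we take the idea of a two dimensional form which reproduces itself under quadratic transforms. Our form is chosen to exclude all quasi-finite extensions of regular local rings, and this obstruction survives in higher dimension. The existence of such extensions is Abhyankar's problem of simultaneous resolution, to which he gave a counterexample in rational rank two \cite{Ab2}. The passage from monomial to quasi-finite extensions goes back to \cite{C2}.

Theorem \ref{ThmC} and Corollary \ref{CorD} are proven in Section \ref{SecPos}. There we use Zariski's Perron transforms (\cite{Z}; see also \cite{CM}), and a higher dimensional version of the stable forms of Cutkosky and Piltant \cite{CP}.

\section{Notation and Preliminaries}\label{SecPre}

\subsection{Local algebra}

We write $m_R$ for the maximal ideal of a local ring $R$, and $R^h$ and $R^{sh}$ for its henselization and strict henselization. A local ring {\it of} a field $K$ is a local domain $R$ whose quotient field $\QF(R)$ is $K$. It is {\it algebraic} if it is essentially of finite type over the ground field. A {\it birational extension} of $R$ is a local ring of $\QF(R)$ which dominates $R$ and is essentially of finite type over $R$. It is a {\it monoidal transform} if it is a local ring of the blow up of a regular prime, and a {\it quadratic transform} if that prime is $m_R$.

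We call an extension $R\to S$ of local domains {\it quasi-finite} if $S$ dominates $R$ and is a localization of a finite $R$-algebra. Then $m_RS$ is $m_S$-primary. If $R$ and $S$ are also regular, then $\dim R=\dim S$ by going down, and $S$ is faithfully flat over $R$ by Theorem 23.1 \cite{M}. Hence
\begin{equation}\label{eqCap}
R=S\cap\QF(R).
\end{equation}

\subsection{Valuations and elementary transforms}

The ring of a valuation $\nu$ is denoted by $V_\nu$. Suppose that $\nu$ dominates a regular local ring $S$, and that $y_1,\ldots,y_m$ is part of a regular system of parameters. If $\nu(y_i)<\nu(y_j)$, then the monoidal transform along $\nu$ with center $(y_i,y_j)$ replaces the parameter $y_j$ with $y_j/y_i$. We call this an {\it elementary transform}. The following fact is well known.

\begin{Lemma}\label{LemEl}
Let $M$ be a Laurent monomial in $y_1,\ldots,y_m$. After finitely many elementary transforms, either two of the $y_i$ have the same value, or $M$ has no two exponents of opposite signs.
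\end{Lemma}

\begin{proof}
If neither conclusion holds, perform the elementary transform in two variables which carry a largest and a smallest exponent. One of these two exponents is replaced by their sum, which lies strictly between them. So either the difference of the extreme exponents drops, or it is unchanged and fewer exponents are extreme.
\end{proof}

\subsection{Birational geometry of regular local rings}

We will use the following three theorems.

\begin{Theorem}\label{ThmAb}(Theorem 3 and Lemma 12 \cite{Ab1})
Let $R$ be a two dimensional regular local ring of a field $K$. Every two dimensional regular local ring of $K$ dominating $R$ is obtained from $R$ by a unique finite sequence of quadratic transforms. The union of an infinite sequence of two dimensional quadratic transforms of $R$ is a valuation ring of $K$.
\end{Theorem}

\begin{Theorem}\label{ThmER}(Abhyankar; Theorem 1.2 \cite{C3})
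Given a surface in a nonsingular threefold over an algebraically closed field, there is a sequence of blow ups of points and nonsingular curves after which its total transform has simple normal crossings.
\end{Theorem}

A valuation of a function field $K/k$ is an {\it Abhyankar valuation} if its rational rank and its residual transcendence degree add up to $\mbox{trdeg}_kK$.

\begin{Theorem}\label{ThmKK}(Theorem 1.1 \cite{KK})
Let $\nu$ be an Abhyankar valuation of rational rank $r$ of a function field $K$ over an algebraically closed field, and let $Z\subset V_\nu\setminus\{0\}$ be finite. Then $\nu$ dominates an $r$ dimensional regular algebraic local ring of $K$ in which all elements of $Z$ are units times monomials in one regular system of parameters.
\end{Theorem}

We record an immediate consequence.

\begin{Lemma}\label{LemAbh}
Over an algebraically closed field, extensions $A\to B$ of algebraic local rings have weak local monomializations along Abhyankar valuations.
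\end{Lemma}

\begin{proof}
Apply Theorem \ref{ThmKK} in $K$, to generators of an affine ring of which $A$ is a localization and to $r$ elements with rationally independent values. This gives a ring $R$ whose $r$ parameters have rationally independent values. Apply it again in $K^*$, to such generators for $R$ and $B$ and to the parameters of $R$. The matrix of exponents is nonsingular because the values are independent.
\end{proof}

\subsection{From monomial to quasi-finite extensions}

In the first part of the next lemma, the valuation is not required to dominate $S$.

\begin{Lemma}\label{LemToric}
Let $K^*/K$ be a finite extension, and let $R\to S$ be a monomial extension of local rings of $K$ and $K^*$, with $S$ essentially of finite type over $R$. Let $\mu$ be a valuation of $K^*$ of rational rank one such that $S\subset V_\mu$.
\begin{enumerate}
\item[1)] There is a quasi-finite extension $R'\to S'$ of regular local rings of $K$ and $K^*$ which are dominated by $\mu$, and which contain and are essentially of finite type over $R$ and $S$ respectively.
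\item[2)] If $\mu$ dominates $S$ and $K$ has characteristic $p>0$, then moreover $\QF((S')^{sh})$ has degree a power of $p$ over a Galois extension $L$ of $\QF((R')^h)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x$ and $y$ be the parameters giving the monomial form. Let $S_1$ be generated over $S$ by the Laurent monomials in $y$ of nonnegative $\mu$-value, and define $R_1$ from $R$ and $x$ in the same way. Then $R_1\subset S_1$.

We can construct $S_1$ by the Euclidean algorithm. Adjoin $y_j/y_i$, and substitute it for $y_j$, as long as there are $i\ne j$ with $0<\mu(y_i)\le\mu(y_j)$. Since $\mu$ has rational rank one, we reach a stage where at most one variable has nonzero value. Now invert the variables of value zero. Each of the blow ups preserves regularity and the simple normal crossings of $\prod y_j$, so $S_1$ is regular and of finite type over $S$. The same holds for $R_1$.

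Let $d=|\det(a_{ij})|$. There are Laurent monomials $X_j$ in $x$ such that $X_j/y_j^d$ is a unit of $S$. Put $T=R[X_1,\ldots,X_n]\subset R_1\cap S$. The ideal $(m_S\cap T)S$ is $m_S$-primary, and $S/m_S$ is finite over $R/m_R$ by the dimension inequality (Theorem 15.5 \cite{M}). By Zariski's main theorem, $S$ is a localization of a finite $T$-algebra. The $d$-th power of a Laurent monomial in $y$ is a unit of $S$ times a Laurent monomial in $x$, so $S_1$ is finite over the ring generated by $S$ and $R_1$. Thus $S_1$ is a localization of a finite $R_1$-algebra. The localizations $R'$ and $S'$ of $R_1$ and $S_1$ at the centers of $\mu$ satisfy 1).

In case 2), let $\xi$ and $\eta$ be Laurent monomials of least positive value in $x$ and in $y$ respectively. Then $\xi$ is a unit of $S_1$ times $\eta^a$ for some $a\ge1$. The rings $R_1/(\xi)$ and $S_1/(\eta)$ are the Laurent polynomial rings, over $R/m_R$ and $S/m_S$, on the lattices of monomials of value zero. So the second is obtained from the first by a finite extension of the field of constants followed by extractions of roots of units. These steps factor into finite \'etale extensions and finite flat radicial extensions of $p$-power degree. Therefore $(S')^{sh}/(\eta)$ has rank $p^j$ over $(R')^{sh}/(\xi)$ for some $j$, and $(S')^{sh}$ has rank $ap^j$ over $(R')^{sh}$.

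Let $a_0$ be the part of $a$ prime to $p$. By Hensel's lemma, $\xi^{1/a_0}\in(S')^{sh}$. The field $L=\QF((R')^{sh})(\xi^{1/a_0})$ has degree $a_0$ over $\QF((R')^{sh})$ and is Galois over $\QF((R')^h)$. This proves 2).
\end{proof}

\section{Counterexamples in Every Dimension}\label{SecCE}

\subsection{A form which reproduces itself}

Let
$$
e=1+p+p^2+p^3.
$$
We will use that $(p-1)e=p^4-1$, and that $p^4\ge2p^3\ge e+1$.

Let $A_0$ and $B_0$ be two dimensional regular local rings of fields $K\subset K^*$, with regular parameters $u,v$ and $x,y$, such that $B_0$ dominates $A_0$. Give $x$ weight $1$ and $y$ weight $p$, and let $J_m\subset B_0$ be the ideal generated by the monomials of weight at least $m$. We say that $A_0\to B_0$ has {\it standard form} if $p\in J_e$ and
\begin{equation}\label{eqStd}
\begin{array}{ll}
u=(x^py^{p-1})^e(1+y+\varphi),&\varphi\in J_{p^2},\\[2pt]
v=y^{p^2}-x^{p^2}y^{p^2-p}+x^{p^2+p+1}y^{p^2}+\psi,\quad&\psi\in J_{e+1}\cap yB_0.
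\end{array}
\end{equation}
In this case
\begin{equation}\label{eqV}
y\mbox{ divides }v,\mbox{ and }v\mbox{ is a unit times }y^{p^2}\mbox{ modulo }x.
\end{equation}

Define $Y,Z,x_1,y_1,u_1,v_1$ by
$$
y=x^p(1+Y),\quad Y=x^{p+1}Z,\quad x=x_1Z^{p-1},\quad Z=x_1y_1,
$$
$$
u_1=v,\qquad v_1=\frac{v^{p^2}}{u}-1.
$$
Let $B_0\to B_1$ be the sequence of quadratic transforms with successive regular parameters
\begin{equation}\label{eqB}
\begin{array}{l}
(x,y/x^j)\ \ (0\le j<p),\qquad (x,Y/x^j)\ \ (0\le j\le p+1),\\[2pt]
(x/Z^j,Z)\ \ (1\le j<p),\qquad (x_1,y_1).
\end{array}
\end{equation}
Let $A_0\to A_1$ be the sequence of quadratic transforms with successive regular parameters
\begin{equation}\label{eqA}
(u/v^j,v)\ \ (0\le j<p^2),\qquad(u_1,v_1).
\end{equation}

\begin{Lemma}\label{LemRep}
If $A_0\to B_0$ has standard form, then $B_1$ dominates $A_1$, and $A_1\to B_1$ has standard form in the parameters $u_1,v_1$ and $x_1,y_1$.
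\end{Lemma}

\begin{proof}
Let $J'_m\subset B_1$ be the ideals defined by $x_1,y_1$. We have
\begin{equation}\label{eqSub}
x=x_1^py_1^{p-1},\qquad Y=x_1^{p^2+p+1}y_1^{p^2},\qquad Y^p=x^{p^2+p+1}y_1.
\end{equation}
Thus $x\in J'_{p^2}$. Further, $J_m\subset x^mB_1$ for all $m$, so $p\in x^eB_1\subset J'_e$. Substituting into (\ref{eqStd}) gives
$$
\begin{array}{l}
u=x^{p^2e}(1+Y)^{p^4-1}\bigl(1+x^p(1+Y)+\varphi\bigr),\\[2pt]
v=x^{p^3}(1+Y)^{p^2-p}\bigl((1+Y)^p-1\bigr)+x^e(1+Y)^{p^2}+\psi.
\end{array}
$$
Now $(1+Y)^p-1\equiv Y^p$ modulo $p$, $x^{p^3}Y^p=x^ey_1$ and $Y\in xB_1$. Hence
$$
u_1=v=x^e(1+y_1+\varphi_1)\quad\mbox{with}\quad\varphi_1\in xB_1\subset J'_{p^2}.
$$
By (\ref{eqSub}), this is the first equation of the standard form.

Let $I=J'_{e+1}\cap y_1B_1$. Since $p^4\ge e+1$, the ideal $I$ contains $x^{p^2}$, and so it contains $p$, $\varphi$ and $\varphi_1^{p^2}$. Each of $y_1^{p^2}$, $x^p$ and $Y$ is a monomial in $x_1,y_1$ of weight at least $p^3$ which is divisible by $y_1$. Since $2p^3\ge e+1$, we have $(y_1^{p^2},x^p,Y)^2\subset I$. Therefore
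$$
\frac{v^{p^2}}u=\frac{(1+y_1+\varphi_1)^{p^2}(1+Y)^{1-p^4}}{1+x^p(1+Y)+\varphi}\equiv1+y_1^{p^2}-x^p+Y\pmod I.
$$
By (\ref{eqSub}), this is the second equation of the standard form. It also shows that $u/v^{p^2}$ is a unit of $B_1$ with residue $1$, so that $B_1$ dominates $A_1$.
\end{proof}

Iterating, we obtain extensions $A_i\to B_i$ of standard form for all $i\ge0$, with parameters $u_i,v_i$ and $x_i,y_i$. By Theorem \ref{ThmAb}, $\bigcup B_i$ is the ring of a valuation $\mu$ of $K^*$, and $\bigcup A_i$ is the ring of its restriction to $K$. Their residue fields are those of $B_0$ and $A_0$.

The value group of $\mu$ is $\ZZ[1/p]$. Indeed, $\mu(y_i)=p\mu(x_i)$ and $\mu(x_i)=p^2\mu(x_{i+1})$, so it suffices to show that each irreducible $f\in B_0$ becomes a unit times a monomial in $x_i,y_i$. If it does not, then its strict transform $f_i$ is a nonunit of $B_i$ for all $i$. The local ring $\bigcup B_i/(f_i)$ is then Noetherian by the Krull--Akizuki theorem. But the nonzero maximal ideal of $B_0/(f)$ lies in every power of its maximal ideal, which is impossible.

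\begin{Proposition}\label{PropQF}
Suppose that $A_0\to B_0$ has standard form. There is no quasi-finite extension $R\to S$ of regular local rings of $K$ and $K^*$ such that $S$ is a birational extension of $B_0$ dominated by $\mu$.
\end{Proposition}

\begin{proof}
Suppose that $R\to S$ is such an extension. We have $\dim S\le2$ by the dimension inequality, and $\dim S\ge2$ since $\mu$ is not discrete. So $\dim R=\dim S=2$. By Theorem \ref{ThmAb}, $B_i\subset S\subsetneq B_{i+1}$ for some $i$, and by Lemma \ref{LemRep} we may assume that $i=0$.

The ring $S$ is dominated by the next to last ring of (\ref{eqB}), whose parameters are $x_1$ and $Z=x_1y_1$. Hence $m_S\subset x_1B_1$. By (\ref{eqV}), $v_1$ is a nonunit of $B_1$ which is not in $x_1B_1$, so $v_1\notin S$. By (\ref{eqCap}), $R$ contains $A_0$ but not $A_1$. Theorem \ref{ThmAb} and (\ref{eqA}) now give
$$
m_R=(u/v^j,v)\quad\mbox{for some }0\le j<p^2.
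$$
We show that $m_RS$ lies in a height one prime, which is a contradiction.

Suppose that $S=B_0$. By (\ref{eqV}), the order of $v$ along $y=0$ is between $1$ and $p^2$. The order of $u$ is $p^4-1>jp^2$. So $m_R\subset yS$.

Suppose that $S\ne B_0$, so that $y\in xS$. Let $P$ be a height one prime of $S$ containing the nonunit $u/v^j$. Then $u\in P$, so $P$ contains $x$ or $y$. In either case $y\in P$, and hence $v\in P$ by (\ref{eqV}).
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}

Let $a_1,\ldots,a_n$ be regular parameters of $A$, and let $A^\circ$ be the quadratic transform with regular parameters
$$
u=a_1,\qquad v=a_2/a_1,\qquad t_i=a_{i+2}/a_1\quad(1\le i\le n-2).
$$
Then $p\in uA^\circ$ and $A^\circ/(u,v)=k[t]_{(t)}$, where $t=(t_1,\ldots,t_{n-2})$. Let $U,V\in\ZZ[x,y]$ be the right hand sides of (\ref{eqStd}) with $\varphi=\psi=0$, and put
$$
B=A^\circ[x,y]_{(u,v,t,x,y)}/(u-U,\,v-V).
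$$
This is a regular local ring of dimension $n$ with parameters $x,y,t$, and $B/(x,y)=A^\circ/(u,v)$.

The Jacobian of $U,V$ has the form
$$
\Delta=x^{pe-1}\bigl(x^{p^2+p+1}y^{p^4+p^2-2}+pH\bigr),\qquad H\in\ZZ[x,y].
$$
It is nonzero in $B$, since $p\in uB\subset x^{pe}B$. Thus $B[1/\Delta]$ is a nonzero localization of an \'etale $A^\circ$-algebra. It follows that $A^\circ\to B$ is injective and that $K^*=\QF(B)$ is finite and separable over $K$.

The extension $A_0=A^\circ_{(u,v)}\to B_0=B_{(x,y)}$ has standard form. Let $\mu$ be its valuation, which has residue field $k(t)$. Let $\omega$ be any valuation of $k(t)$ which dominates $k[t]_{(t)}$ and has residue field $k$, and let $\nu^*$ be the composite of $\mu$ and $\omega$. Then $\nu^*$ dominates $B$ and has residue field $k$.

Suppose that $R\to S$ is a weak local monomialization of $A\to B$ along $\nu^*$. Since $S\subset V_{\nu^*}\subset V_\mu$, Lemma \ref{LemToric} gives a quasi-finite extension $R'\to S'$ of regular local rings dominated by $\mu$, with $B\subset S'$. The center of $\mu$ on $B$ is $(x,y)$, so $S'$ is a birational extension of $B_0$. This contradicts Proposition \ref{PropQF}.

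If $n=2$, then $\nu^*=\mu$. If $2\le\rho\le r\le n-1$, order $\ZZ^{r-1}$ so that it has rank $\rho-1$ and the standard basis is positive. This defines a monomial valuation on $k[[t_1,\ldots,t_{r-1}]]$. Embed $k[t]$ in this ring by sending the remaining $t_i$ to elements of $t_1k[[t_1]]$ which are algebraically independent over $k(t_1)$, and let $\omega$ be the induced valuation. Then $\nu^*$ has rank $\rho$ and rational rank $r$. \qed

\subsection{Proof of Theorem \ref{ThmB}}

Choose $\ell\in\{7,13\}$ and $m\in\{2,3\}$, both different from $p$. Let $K^*=k(x,y,\tau_1,\ldots,\tau_{n-2})$ be a rational function field. Put
$$
u=U(x,y),\qquad v=V(x,y),\qquad t_i=\tau_i^\ell-\tau_i,\qquad K=k(u,v,t).
$$
The Jacobian is nonzero, so $K^*/K$ is finite and separable. Let $A$ and $B$ be the local rings at the origin of the polynomial rings
$$
k[u,v,u^\ell t_1,\ldots,u^\ell t_{n-2}]\subset k[x,y,x\tau_1,\ldots,x\tau_{n-2}].
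$$
The inclusion holds because $x$ divides $u$. The extension
$$
A_0=k(t)[u,v]_{(u,v)}\to B_0=k(\tau)[x,y]_{(x,y)}
$$
has standard form. Its valuation $\mu$ dominates $B$ and has value group $\ZZ[1/p]$.

Suppose that $A\to B$ has a weak local monomialization along $\mu$, and let $R'\to S'$ and $L$ be given by Lemma \ref{LemToric}. We will show that each $\tau_i$ is in $S'$. The nonzero elements of $k[\tau]$ have value zero, so they are then units of $S'$. Thus $S'$ dominates $B_0$, contradicting Proposition \ref{PropQF}.

The polynomial $F(T)=T^\ell-T-t_i$ is irreducible over the residue field $k(t)$ of $\mu|K$. So it is irreducible over the henselization of $K$ at $\mu|K$, and hence over the subfield $\QF((R')^h)$. Since $\ell$ is prime, $F$ is either irreducible or completely split over the Galois extension $L$. It has the root $\tau_i$ in an extension of $L$ of $p$-power degree, so it splits.

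Hence $F$ has a root $X\tau_i$ with $X\ne1$ in the quotient field of a local \'etale extension $S''$ of $S'$. With $W=\tau_i^{(1-\ell)/m}$, the equation $F(X\tau_i)=0$ becomes
$$
W^m=\frac{X^\ell-1}{X-1}.
$$
This defines a rational map from $\mbox{Spec}(S'')$ to a smooth projective curve of genus $(m-1)(\ell-3)/2>0$. The curve has the rational point $(X,W)=(0,1)$, so it embeds in its Jacobian. Since $k$ is perfect, $S''$ is a local ring of a smooth variety. By Weil's theorem, a rational map from a smooth variety to an abelian variety is everywhere defined. Therefore $W$ or $W^{-1}$ lies in $S''\cap K^*=S'$. As $\mu(W)=0$, both do. Since $S'$ is normal, $\tau_i\in S'$. \qed

\section{Local Monomialization in Rational Rank $n-1$}\label{SecPos}

In this section we prove Theorem \ref{ThmC}, and we keep its assumptions. We write $\nu$ for both $\nu^*$ and its restriction, with values in $\RR$, and put $r=n-1\ge2$. A subgroup of $\RR$ of rational rank $r$ is dense. This is the property which is missing for surfaces.

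\subsection{Frames}

A {\it frame} $(S;y,z)$ is a regular algebraic local ring $S$ dominated by $\nu$, together with regular parameters $y=(y_1,\ldots,y_r)$ and $z$, such that the $\nu(y_i)$ are rationally independent. Everything in this subsection applies to frames of $K$ as well as of $K^*$. Let $\Gamma_S=\sum\ZZ\nu(y_i)$. For $\gamma\in\Gamma_S$, write $y^\gamma$ for the Laurent monomial in $y$ of value $\gamma$.

Let $\tilde S$ be the localization of $S[y^\gamma:\gamma>0]$ at the center of $\nu$. By Lemma \ref{LemEl}, any finite subset of $\tilde S$ is contained in $S$ after elementary transforms among the $y_i$. These transforms do not change $\Gamma_S$, $y^\gamma$ or $\tilde S$, and we perform them as needed without changing notation.

A nonzero $g\in\tilde S$ has an expansion $\sum g_{\gamma,i}y^\gamma z^i$ over $k$, in which only finitely many $\gamma$ occur below any bound. Let
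$$
\lambda_S(g)=(b_S(g),q_S(g))
$$
be the lexicographically least $(\gamma,i)$ which occurs. This defines a rank two valuation $\lambda_S$ of $\QF(S)$, with value group $\Gamma_S\times\ZZ$ and residue field $k$. The monomials $y^\gamma$ occurring in $g$ are multiples of finitely many of them, so
\begin{equation}\label{eqFac}
g=y^{b_S(g)}f\mbox{ with }f\in\tilde S,\mbox{ and $f$ is a unit if and only if }q_S(g)=0.
\end{equation}
We call an element of $\QF(S)$ {\it resolved} in $S$ if it is a unit of $\tilde S$ times some $y^\gamma$.

For real $\theta>0$, let $\mu_\theta(g)$ be the minimum of $\gamma+i\theta$ over the terms of $g$, and let $\inn_\theta(g)$ be the sum of the terms attaining it. Write $\lambda_S(g)=(b,q)$. The form $\inn_\theta(g)$ has degree at most $q$ in $z$, and if the degree is $q$ then $\mu_\theta(g)=b+q\theta$. As a function of $\theta$, $\mu_\theta(g)$ is continuous, nondecreasing and piecewise linear with finitely many pieces. For small $\theta$, $\inn_\theta(g)$ is a constant times $y^bz^q$.

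We use two operations on frames. Both are products of monoidal transforms along $\nu$, and resolved elements remain resolved under them.

\smallskip
{\it Rescaling.} For $\theta\in\Gamma_S$ with $0<\theta<\nu(z)$, replace $z$ with $z/y^\theta$. The new frame $S''$ satisfies
\begin{equation}\label{eqRes}
\lambda_{S''}(g)=(\mu_\theta(g),\mbox{ord}_z\inn_\theta(g)).
\end{equation}

{\it Perron steps.} Let $\theta=\nu(z)$, and let $s$ be its order modulo $\Gamma_S$, which we call the {\it index} of the step. The Laurent monomials in $y,z$ of value zero are the powers of $\tau=z^s/y^{s\theta}$. Let $c\in k^\times$ be the residue of $\tau$. Applying Lemma \ref{LemEl} to $\tau$, we reach two parameters of equal value, whose quotient must be $\tau^{\pm1}$. Blowing them up gives a frame $(S';y',\tau-c)$, where $y',\tau$ is a basis of the group of Laurent monomials in $y,z$. We have $\Gamma_{S'}=\Gamma_S+\ZZ\theta$. If $s=1$, we simply divide $z$ successively by the factors of $y^\theta$, so that $y'=y$.

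\smallskip
In a Perron step, $y^\gamma z^i$ is $(y')^{\gamma+i\theta}$ times a power of $\tau$. Write $\inn_\theta(g)=y^\gamma z^iP(\tau)$, where $P$ is a polynomial, $i\ge0$ and $i+s\deg P\le q$. Then $q_{S'}(g)$ is the multiplicity of $c$ as a root of $P$. Thus
\begin{equation}\label{eqPer}
b_{S'}(g)=\mu_\theta(g),\qquad q_{S'}(g)\le q/s.
\end{equation}
If $q_{S'}(g)=q/s$, then
\begin{equation}\label{eqEq}
\inn_\theta(g)\in k^\times\,y^b(z^s-cy^{s\theta})^{q/s},\qquad b_{S'}(g)=b+q\theta.
\end{equation}

A bounded increasing sequence of values need not be finite. The next lemma is our substitute for such a finiteness statement.

\begin{Lemma}\label{LemFin}
Let $\Gamma\subset\RR$ be a finitely generated group, let $E\subset\Gamma_{\ge0}$ have only finitely many elements below any bound, and let $q\ge1$ be an integer. There is no bounded infinite sequence $0<M_1<M_2<\cdots$ in $\Gamma$ such that for every $l$ there is a relation
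$$
qM_l=\gamma+M_{l_1}+\cdots+M_{l_i}\quad\mbox{with }\gamma\in E,\ i\ge0\mbox{ and }l_1,\ldots,l_i<l.
$$
\end{Lemma}

\begin{proof}
Suppose that there is one, with supremum $M$. Let $\epsilon>0$ be a lower bound for $M_1$ and the positive elements of $E$. Choose $L$ such that $qM_L+\epsilon>qM$.

In each relation, at most $q-1$ of the indices $l_j$ are $\ge L$. For suppose that $q$ of them are. If the remaining terms add up to zero, then the right hand side is less than $qM_l$. Otherwise they add up to at least $\epsilon$, and the right hand side exceeds $qM$.

The sum of $\gamma$ and the terms of index less than $L$ is at most $qM$, so it lies in a finite set independent of $l$. Fix a norm on $\Gamma\otimes\RR$, and let $C$ bound the norms on this set. Then
$$
q\|M_l\|\le C+(q-1)\max_{j<l}\|M_j\|,
$$
where an empty maximum is zero. By induction $\|M_l\|\le C$ for all $l$. This is impossible, since $\Gamma$ is a lattice in $\Gamma\otimes\RR$.
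\end{proof}

\begin{Lemma}\label{LemEx}
Let $S=S_0\to S_1\to\cdots$ be an infinite sequence of Perron steps. Every nonzero element of $\QF(S)$ is resolved in $S_l$ for $l\gg0$. In particular, $\bigcup\tilde S_l$ is the valuation ring of $\nu$ in $\QF(S)$.
\end{Lemma}

\begin{proof}
It suffices to treat $0\ne g\in S$. If $g$ is never resolved, then by (\ref{eqPer}) we may discard finitely many steps and assume that $q_{S_l}(g)=q\ge1$ is constant. All steps then have index one. So the last parameter of $S_l$ is
$$
(z-\zeta_l)/y^{M_l},\qquad\zeta_l=c_1y^{M_1}+\cdots+c_ly^{M_l},
$$
where $0<M_1<M_2<\cdots$ are in $\Gamma_S$. Let $b=b_S(g)$. By (\ref{eqEq}), $b+qM_l=b_{S_l}(g)\le\nu(g)$, and $y^{b+qM_l}$ occurs in the series $g(y,\zeta_{l-1})$. Expanding this series gives relations as in Lemma \ref{LemFin}, where $E$ is the set of $\gamma-b$ such that $\gamma$ occurs in $g$. This is a contradiction.
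\end{proof}

\subsection{Prepared pairs}

We first note a consequence of Lemma \ref{LemEx}.

\begin{Lemma}\label{LemEsc}
If $R_0\to R_1\to\cdots$ is an infinite sequence of Perron steps in $K$ and $S$ is a frame of $K^*$, then $\tilde R_j\not\subset\tilde S$ for some $j$.
\end{Lemma}

\begin{proof}
Otherwise, the rank two valuation ring of $\lambda_S|K$ would contain the rank one valuation ring of $\nu|K$.
\end{proof}

A {\it pair} consists of frames $(R;x,w)$ of $K$ and $(S;y,z)$ of $K^*$, obtained from $A$ and $B$ by monoidal transforms, such that $\tilde R\subset\tilde S$, the $x_i$ are resolved in $S$, and $w$ is not. We attach to it
$$
a=[\Gamma_S:\Gamma_R],\qquad(b,q)=\lambda_S(w),
$$
so that $q\ge1$. For $\gamma\in\Gamma_R$, the element $x^\gamma/y^\gamma$ is a unit of $\tilde S$.

\begin{Lemma}\label{LemP}
There is a finite set $\Phi\subset K^\times$ such that $q$ is a power of $p$ for every pair in which the elements of $\Phi$ are resolved in $S$.
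\end{Lemma}

\begin{proof}
Let $K'$ be a Galois closure of $K^*/K$. For each subgroup $H$ of its Galois group and each character $\chi:H\to k^\times$, use Hilbert's Theorem 90 to choose $0\ne h_\chi\in K'$ with $\sigma(h_\chi)=\chi(\sigma)h_\chi$ for $\sigma\in H$. Let $\Phi$ consist of the nonzero coefficients of the minimal polynomials of all the $h_\chi$ over $K$.

Consider a pair in which $\Phi$ is resolved. Distinct monomials in $x,w$ have distinct values under $\lambda_S$, and every nonzero element of $R$ is a finite sum of distinct monomials times units of $\hat R$. So $\lambda_S(K^\times)$ is generated by $\Gamma_R\times0$ and $(b,q)$.

Extend $\lambda_S$ to a valuation $\lambda'$ of $K'$, with values in $\QQ\Gamma_S\times\QQ$. Two terms in the minimal equation of $h_\chi$ have the same value, so the second coordinate of $\lambda'(h_\chi)$ is zero. Let $H$ be the inertia group of $\lambda'$. Sending $\lambda'(h)$ to the character $\sigma\mapsto$ (residue of $\sigma(h)/h$) defines a homomorphism
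$$
\lambda'((K')^\times)/\lambda_S(K^\times)\to\mbox{Hom}(H,k^\times)
$$
whose kernel is a $p$-group (Section 12, Chapter VI \cite{ZS}). Let $\chi$ be the image of $\lambda'(z)=(0,1)$. Then $p^j\lambda'(z/h_\chi)\in\lambda_S(K^\times)$ for some $j$. Comparing second coordinates shows that $q$ divides $p^j$.
\end{proof}

Fix such a set $\Phi$, and call a pair {\it prepared} if $\Phi$ is resolved in $S$. We will often use the following observation. Suppose that $\tilde R\subset\tilde S$ and that all of $x_1,\ldots,x_r,w$ are resolved in $S$. If $(R';x',w')$ is obtained from $R$ by a Perron step, then $\tilde R'\subset\tilde S$ and the $x_i'$ are resolved in $S$. This is because all Laurent monomials in $x,w$ are resolved in $S$.

Prepared pairs exist. By $(*)$ there are frames $R$ and $S$ above $A$ and $B$. By Lemma \ref{LemEx} we may assume that $R\subset\tilde S$ and that $\Phi$ and the $x_i$ are resolved in $S$, so that $\tilde R\subset\tilde S$. Now perform Perron steps on $R$ as long as $w$ is resolved in $S$. This process stops by Lemma \ref{LemEsc}.

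\begin{Proposition}\label{PropSplit}
There is a prepared pair with $b\in\Gamma_R+q\Gamma_S$.
\end{Proposition}

\begin{proof}
For a prepared pair, let $N$ be the least power of $p$ such that
$$
Nb\in\Gamma_R+Nq\Gamma_S.
$$
It exists, because $q$ is a power of $p$ and the order of $p^jb$ in $\Gamma_S/\Gamma_R$ is prime to $p$ for large $j$. Suppose that $N>1$ for all prepared pairs. Then also $q>1$. Call a prepared pair {\it minimal} if $(aq,N,q)$ is lexicographically least.

\smallskip
{\it Step 1. We construct a new minimal pair from a given one.} Let $\theta=\nu(z)$ and $\kappa=\nu(w)$. Let $S\to S'$ and $R\to R'$ be Perron steps, of indices $s$ and $t$. The last parameter of $R'$ is $w'=g/x^{t\kappa}$, where $g=w^t-dx^{t\kappa}$ and $d\in k^\times$. We mark the invariants of new pairs with primes.

{\it Case I: $w$ is not resolved in $S'$.} Then $(R,S')$ is prepared, with $a'=as$ and $q'\le q/s$. By minimality $q'=q/s$, so $b'=b+q\theta$ by (\ref{eqEq}). Since $q\theta$ and $q\Gamma_S$ lie in $q'\Gamma_{S'}$, we have $N'\le N$. Minimality now forces $s=1$. Thus the new pair is minimal, and
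\begin{equation}\label{eqI}
\inn_\theta(w)\in k^\times\,y^b(z-cy^\theta)^q,\qquad b'=b+q\theta.
\end{equation}

{\it Case II: $w$ is resolved in $S'$.} Then $\mu_\theta(w)=\kappa>b$. Let $\theta_0\in(0,\theta]$ be least such that $\mu_{\theta_0}(w)=\kappa$. The degree $h$ of $\inn_{\theta_0}(w)$ in $z$ satisfies $1\le h\le q$, while $\inn_{\theta_0}(x^{t\kappa})$ is a constant times $y^{t\kappa}$. Hence $\mu_{\theta_0}(g)=t\kappa$, and $\inn_{\theta_0}(g)$ has degree $th$ in $z$.

If $\theta_0=\theta$, then $b_{S'}(w')=0$ by (\ref{eqPer}). Since $\nu(w')>0$, the element $w'$ is not resolved in $S'$. Then $(R',S')$ is a prepared pair with $b'=0$, contrary to our assumption. So $\theta_0<\theta$.

Let $q'=\mbox{ord}_z\inn_{\theta_0}(g)\le th$. Choose $\theta_1\in\Gamma_S\cap(\theta_0,\theta)$ so close to $\theta_0$ that $\inn_{\theta_1}(g)$ is the term of $\inn_{\theta_0}(g)$ of degree $q'$. Let $S''$ be the rescaling of $S$ by $\theta_1$. The function $\vartheta\mapsto\mu_\vartheta(w)$ is constant on $[\theta_0,\theta]$, so (\ref{eqRes}) gives
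$$
\lambda_{S''}(w)=(\kappa,0),\qquad\lambda_{S''}(w')=(q'(\theta_1-\theta_0),q').
$$
Thus $\tilde R'\subset\tilde S''$, and $q'\ge1$ since $w'$ is not a unit. So $(R',S'')$ is prepared, with $a'=a/t$. By minimality $q'=tq$. Hence $h=q$, $\kappa=b+q\theta_0$ and
$$
b'=t(b-\kappa)+q'\theta_1.
$$
The integer $t=q'/q$ is a power of $p$. If $t>1$, then
$$
\frac Npb'=\frac tp\,Nb-\frac Np\,t\kappa+\frac Npq'\theta_1\in\Gamma_R+\frac Npq'\Gamma_S,
$$
contradicting minimality. So $t=1$, $\kappa\in\Gamma_R$ and
\begin{equation}\label{eqII}
b'=b-\kappa+q\theta_1.
\end{equation}
In particular, the new pair is minimal.

\smallskip
{\it Step 2. We bound the resulting sequence.} Repeating Step 1 gives minimal pairs $(R_j,S_j)$ for $j\ge0$, all with the same $x$, $y$, $\Gamma_R$, $\Gamma_S$ and $q$. Their last parameters have the form
$$
w_j=(w-\omega_j)/x^{\beta_j},\qquad z_j=(z-\zeta_j)/y^{\alpha_j},
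$$
where $\beta_0=0$ and $0=\alpha_0<\alpha_1<\cdots$. Here $\zeta_j$ is a $k$-linear combination of the $y^{\alpha_{i+1}}$ for which $i<j$ and the passage from $i$ to $i+1$ is in Case I. Similarly, $\omega_j$ is a $k$-linear combination of monomials $x^\gamma$ with $\gamma\ge\nu(w)>b$. Put $b_j=b_{S_j}(w_j)$. By (\ref{eqI}) and (\ref{eqII}),
\begin{equation}\label{eqSum}
\beta_j+b_j=b+q\alpha_j.
\end{equation}

Case I occurs infinitely often. Otherwise the $S_j$ would eventually be rescalings of one frame. All $\tilde R_j$ would then lie in $\tilde S'$ for a Perron step $S'$ of that frame, contradicting Lemma \ref{LemEsc}.

Define $D_j\in K^*$ by
$$
\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_r}{x_r}\wedge dw_j=D_j\,\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_r}{y_r}\wedge dz_j.
$$
Elementary transforms in $x$ or in $y$ affect $D_j$ at most by a sign. We have $D_0\ne0$ since $K^*/K$ is separable, and $D_j=\pm D_0y^{\alpha_j}/x^{\beta_j}$. Each of the derivations $\partial=y_i\partial/\partial y_i$, $\partial/\partial z_j$ of the frame $S_j$ satisfies $\partial(x_l)/x_l\in\tilde S_j$ and $\partial(w_j)\in y^{b_j}\tilde S_j$, by (\ref{eqFac}). Hence $\nu(D_j)\ge b_j$, and (\ref{eqSum}) gives
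$$
(q-1)\alpha_j\le\nu(D_0)-b.
$$
Since $q>1$, the sequence $\alpha_j$ is bounded.

\smallskip
{\it Step 3. We obtain a contradiction.} Once Case I has occurred, the original $z$ is divisible by a monomial in $y$ of positive value. So there is $0<\epsilon\in\Gamma_S$ such that the units $x_i/y^{\nu(x_i)}$ lie in the group $k^\times+y^\epsilon\tilde S_j$ for all large $j$. Restart the sequence at a sufficiently late pair. As the $\alpha_j$ converge, we may then assume that
\begin{equation}\label{eqSmall}
x^\gamma\in y^\gamma(k^\times+y^\epsilon\tilde S_0)\mbox{ for all }\gamma\in\Gamma_R,\qquad q\alpha_j<\epsilon\mbox{ for all }j.
\end{equation}

Suppose that the $l$-th occurrence of Case I is the passage from $j$ to $j+1$, and put $M_l=\alpha_{j+1}$. The exponents of $\zeta_j$ are $M_1,\ldots,M_{l-1}$. Substitute $z=\zeta_j$, that is $z_j=0$, in
$$
w-\omega_j=x^{\beta_j}w_j.
$$
By (\ref{eqI}) and (\ref{eqSum}), we get a series in $y$ with least exponent $b+qM_l$. This exponent is less than $b+\epsilon$, and it is not in $\Gamma_R$ because $N>1$. By (\ref{eqSmall}), all exponents less than $b+\epsilon$ which come from $\omega_j$ do lie in $\Gamma_R$. Therefore $y^{b+qM_l}$ occurs in $w(y,\zeta_j)$.

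Expanding $w(y,\zeta_j)$, we see that the bounded sequence $M_l$ satisfies the relations of Lemma \ref{LemFin}, where $E$ is the set of $\gamma-b$ such that $\gamma$ occurs in $w$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}

Take the pair of Proposition \ref{PropSplit}. The set of $\theta\in\Gamma_S$ with $b+q\theta\in\Gamma_R$ is a coset of a subgroup of finite index in $\Gamma_S$, so it is dense in $\RR$. Choose $\theta$ in this set with $0<\theta<\nu(z)$, and so small that $\inn_\theta(w)=c_1y^bz^q$ with $c_1\in k^\times$. We have $\inn_\theta(x^{b+q\theta})=c_2y^{b+q\theta}$ with $c_2\in k^\times$. Put
$$
\bar z=z+y^\theta,\qquad\bar w=w+\frac{c_1}{c_2}x^{b+q\theta}.
$$
After elementary transforms in $x$ and then in $y$, we may assume that $x,\bar w$ are regular parameters of $R$, that $y,\bar z$ are regular parameters of $S$, that $R\subset S$, and that each $x_i$ is a unit of $S$ times a monomial in $y$.

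Since $q$ is a power of $p$,
$$
\inn_\theta(\bar w)=c_1y^b(z^q+y^{q\theta})=c_1y^b\bar z^q.
$$
The change from $z$ to $\bar z$ is homogeneous for $\mu_\theta$, and $\nu(\bar z)=\theta$. So in the expansion of $\bar w$ in $y,\bar z$, every monomial other than $y^b\bar z^q$ has larger $\nu$-value. These other monomials are multiples of finitely many of them, which we write as
$$
y^b\bar z^q\cdot y^{\gamma_l}\sigma^{n_l},\qquad\mbox{where }\sigma=\bar z/y^\theta,\ \gamma_l>0\mbox{ and }n_l\in\ZZ.
$$
It remains to make the $y^{\gamma_l}\sigma^{n_l}$ regular by elementary transforms in $y,\bar z$.

Let $n_0\ge1$ bound the $|n_l|$. For any $0<\gamma\in\Gamma_S$, elementary transforms in $y$ make all exponents of $y^\gamma$ at least $n_0$. To see this, choose rationally independent positive $\epsilon_1,\ldots,\epsilon_r\in\Gamma_S$ with $n_0\sum\epsilon_i<\gamma$, and make the $y^{\epsilon_i}$ and $y^{\gamma-n_0\sum\epsilon_i}$ into monomials. By independence, every variable divides some $y^{\epsilon_i}$.

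Do this for $\theta$ and all the $\gamma_l$, and number the variables so that $\nu(y_1)<\nu(y_2)$. Dividing $\bar z$ successively by the factors of $y^\theta/y_1$ replaces it with $y_1\sigma$. One more elementary transform gives a ring $S_1$ with regular parameters
$$
y_1,\qquad y_1\sigma,\qquad\frac{y_2}{y_1\sigma},\qquad y_3,\ldots,y_r.
$$
The identity
$$
y_1^{e_1}y_2^{e_2}\sigma^{n_l}=y_1^{e_1-n_l}(y_1\sigma)^{e_2+n_l}\left(\frac{y_2}{y_1\sigma}\right)^{e_2}
$$
shows that each $y^{\gamma_l}\sigma^{n_l}$ lies in $m_{S_1}$. Hence $\bar w/(y^b\bar z^q)$ is a unit of $\hat S_1$, and so of $S_1$.

Thus $x_1,\ldots,x_r,\bar w$ are units times monomials in the parameters of $S_1$. These parameters are a basis of the group of Laurent monomials in $y,\bar z$, so the matrix of exponents has determinant $\pm aq\ne0$. Therefore $R\to S_1$ is a local monomialization of $A\to B$.

Finally, suppose that $n=3$. Choose $g_1,g_2\in A$ with rationally independent values. By Theorem \ref{ThmER}, after monoidal transforms along $\nu$ they are units times monomials in one regular system of parameters. Two of these parameters then have rationally independent values. The same applies to $B$, so $(*)$ holds. \qed

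\subsection{Proof of Corollary \ref{CorD}}

Theorems \ref{ThmB} and \ref{ThmA} give counterexamples with $(\rho,r)=(1,1)$ and $(2,2)$ respectively. In the remaining cases, $r=3$ or $(\rho,r)=(1,2)$. If $r=3$, or if $r=2$ and the residue field of the valuation is not $k$, then the valuation is an Abhyankar valuation and Lemma \ref{LemAbh} applies. If $(\rho,r)=(1,2)$ and the residue field is $k$, then Theorem \ref{ThmC} applies. \qed

\end{document}
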